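\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bl}{\bar\lambda}
\newcommand{\bmu}{\bar\mu}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Scalar products of Bethe vectors\\[2mm] in the Hubbard model.\\[3mm] Pfaffian representation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We consider the finite Hubbard chain with arbitrary nonzero coupling and twisted periodic boundary conditions. We prove that the scalar product of an on-shell Bethe vector and an arbitrary off-shell one is an explicit product times a single Pfaffian of order $2M$, where $M$ is the number of down spins. This is the analog of Slavnov's formula for the Hubbard model. It also gives the overlaps of Bethe eigenstates with different twists and the matrix elements of the operator that counts charge and spin in an interval.
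\end{abstract}

\section{Introduction}

This paper carries an idea of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov \cite{HLPRS2}, developed for models with $\mathfrak{gl}(2|1)$ symmetry, over to the one-dimensional Hubbard model \cite{LW,book}. Our aim is a closed formula for the scalar product of two Bethe vectors, only one of which is an eigenvector.

For $\mathfrak{gl}(2)$-based models the scalar product of two off-shell vectors is a sum over partitions of the Bethe parameters \cite{Kor}. When one vector is on-shell, the sum collapses to Slavnov's determinant \cite{Sla}. Much of what is known about correlation functions of the Heisenberg chain and the Bose gas rests on this fact, see e.g.\ \cite{KMT}. For nested Bethe vectors, sum formulas were found in \cite{Res,HLPRS1,HLPRS3}. They were reduced to determinants for $\mathfrak{gl}(3)$ in \cite{BPRS} and for $\mathfrak{gl}(2|1)$ in \cite{HLPRS2}, in both cases under constraints on each of the two vectors.

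The Hubbard model is not covered by these results, since its $R$-matrix is not of $\mathfrak{gl}(m|n)$ type. Its wave functions are explicit \cite{Woy,book}, and G\"ohmann and Korepin \cite{GK} conjectured a determinant for their norms as a step towards correlation functions at finite coupling. Determinant representations of correlation functions were obtained at infinite repulsion \cite{IPA}, the limit in which counting statistics was also studied recently \cite{MPZD}. At finite coupling, the propagator on the infinite lattice has been written as a multiple integral \cite{IFS}. To our knowledge, no analog of Slavnov's formula has been found.

We prove such a formula for all lengths, particle numbers and twists, and for every nonzero coupling. No constraint is imposed on the second vector. The idea taken from \cite{HLPRS2} is to treat the two levels of the Bethe equations separately when resumming the sum formula. The parameters of the fermionic level then enter through a Cauchy determinant and through diagonal factors measuring the failure of their Bethe equations, and only the other level requires a nontrivial matrix. In the Hubbard model the fermionic parameters are the charge momenta. The new feature is that they cover the rapidity plane twice, by $k\mapsto\sin k$, and the matrix becomes antisymmetric of twice the size.

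The summation lemmas of \cite{HLPRS2} are not adapted to this double cover, so we characterize the sums by their analytic properties. The recursion in the residues goes back to \cite{Kor}, and the use of the composite model for sum formulas follows \cite{HLPRS3}. Wheel conditions and the method of successive specializations come from the theory of shuffle algebras of Feigin and Odesskii, see \cite{FHHSY,Tsy,FJM}. A Pfaffian for a different sum over partitions with related kinematics appears in \cite{BCKLVZ}. The proofs below are self-contained.

Section~\ref{S-M} describes the model and fixes the notation. The results are stated in section~\ref{S-R} and applied to the counting operator in section~\ref{S-C}. They are proved in section~\ref{S-P}. A vanishing lemma used in the proof is placed in Appendix~\ref{A-V}.

\section{Description of the model\label{S-M}}

\subsection{Hubbard chain}

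The Hamiltonian of the chain of $L$ sites is
\begin{equation}
H=-\sum_{\ell=1}^L\sum_{s=\up,\dn}\bigl(c^\dagger_{\ell,s}c_{\ell+1,s}+c^\dagger_{\ell+1,s}c_{\ell,s}\bigr)+U\sum_{\ell=1}^L\hat n_{\ell,\up}\hat n_{\ell,\dn},
\qquad \hat n_{\ell,s}=c^\dagger_{\ell,s}c_{\ell,s},
\end{equation}
with $c_{L+1,s}=\kappa_sc_{1,s}$ and $c^\dagger_{L+1,s}=\kappa_s^{-1}c^\dagger_{1,s}$. The coupling $U$ and the twists $\kappa_\up,\kappa_\dn$ are nonzero complex numbers. We set
\begin{equation}
\eta=-U/2,\qquad u(z)=z-z^{-1}.
\end{equation}
Note that $u(z)=u(-1/z)$.

\subsection{Notation}

A bar denotes a set of variables. A Bethe vector depends on nonzero charge parameters $\bx=\{x_1,\dots,x_N\}$ and on spin parameters $\bl=\{\lambda_1,\dots,\lambda_M\}$. A dual vector depends on sets $\by$, $\bmu$ of the same cardinalities. We write $v_l=u(x_l)$, $w_j=u(y_j)$ and
\begin{equation}
\begin{gathered}
X(u)=\prod_{l=1}^N(u-v_l),\qquad Y(u)=\prod_{j=1}^N(u-w_j),\qquad \theta=\prod_{l=1}^N\frac{x_l}{y_l},\\
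P(u)=\prod_{a=1}^M(u-\lambda_a),\qquad Q(u)=\prod_{a=1}^M(u-\mu_a).
\end{gathered}
\end{equation}
Further, $P_a(u)=P(u)/(u-\lambda_a)$ and $Q_a(u)=Q(u)/(u-\mu_a)$. Superscripts on these polynomials denote shifts, as in $P^\pm(u)=P(u\pm\eta)$. As in \cite{HLPRS2}, the two parts of a partition are labeled by I and II, and each part is kept in its natural order.

\subsection{Bethe vectors}

A configuration is a sequence $(\ell_1,s_1),\dots,(\ell_N,s_N)$ with $1\le\ell_1\le\dots\le\ell_N\le L$, in which $\ell_i=\ell_{i+1}$ is allowed only for $(s_i,s_{i+1})=(\up,\dn)$. Let $i_1<\dots<i_M$ be the indices of the down spins. The wave function is
\begin{multline}\label{psi}
\psi(\bx,\bl)=\sum_{\sigma\in S_N}\sum_{\pi\in S_M}\sgn\sigma\prod_{i=1}^Nx_{\sigma(i)}^{\ell_i}
\prod_{a<b}\frac{\lambda_{\pi(a)}-\lambda_{\pi(b)}-2\eta}{\lambda_{\pi(a)}-\lambda_{\pi(b)}}\\
\times\prod_{a=1}^M\Bigl[\prod_{i<i_a}(v_{\sigma(i)}-\lambda_{\pi(a)}+\eta)\prod_{i>i_a}(v_{\sigma(i)}-\lambda_{\pi(a)}-\eta)\Bigr].
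\end{multline}
Up to normalization it is the function of \cite{Woy,GK}, with $x_l=e^{ik_l}$ and with $\lambda_a$ equal to $2i$ times the usual spin rapidity. The dual function $\psi^*(\by,\bmu)$ is obtained by the replacements $x^\ell\to y^{-\ell}$, $v\to w$, $\lambda\to\mu$, $\eta\to-\eta$. Summing over configurations, we define
\begin{equation}
\mathbb B(\bx,\bl)=\sum\psi\;c^\dagger_{\ell_1,s_1}\cdots c^\dagger_{\ell_N,s_N}|0\rangle,\qquad
\mathbb C(\by,\bmu)=\sum\psi^*\,\langle0|c_{\ell_N,s_N}\cdots c_{\ell_1,s_1}.
\end{equation}
Up to a sign, $\mathbb C(\by,\bmu)$ is the transpose of $\mathbb B(\by^{-1},-\bmu)$.

We call $(\by,\bmu)$ \emph{on-shell} if the $\mu_a$ are distinct, $\mu_a-\mu_b\ne2\eta$, $w_j\ne\mu_a\pm\eta$, and the Lieb--Wu equations hold for all $j$ and $a$:
\begin{equation}\label{BE}
y_j^L\,\frac{Q^-(w_j)}{Q^+(w_j)}=\kappa_\up,\qquad
-\frac{Y(\mu_a-\eta)\,Q(\mu_a+2\eta)}{Y(\mu_a+\eta)\,Q(\mu_a-2\eta)}=\frac{\kappa_\dn}{\kappa_\up}.
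\end{equation}
Then $\mathbb B(\by,\bmu)$ and $\mathbb C(\by,\bmu)$, if nonzero, are right and left eigenvectors of $H$ \cite{LW,book,SS}. To arbitrary parameters $x_l$ and $\lambda_a$ we attach the \emph{weights}
\begin{equation}\label{weights}
\alpha_l=\frac{x_l^L}{\kappa_\up}\,\frac{P^-(v_l)}{P^+(v_l)},\qquad
\beta_a=-\frac{\kappa_\up}{\kappa_\dn}\,\frac{X(\lambda_a-\eta)\,P(\lambda_a+2\eta)}{X(\lambda_a+\eta)\,P(\lambda_a-2\eta)}.
\end{equation}
The two levels of the Lieb--Wu equations for $(\bx,\bl)$ read $\alpha_l=1$ and $\beta_a=1$.

\subsection{Scalar products of Bethe vectors}

We study
\begin{equation}
S_{N,M}=\mathbb C(\by,\bmu)\,\mathbb B(\bx,\bl).
\end{equation}
It is convenient to write sums over partitions as products. A \emph{family} $F$ is a collection of rational functions $F_{N,M}(\bx,\bl|\by,\bmu)$, for all $N,M\ge0$, antisymmetric in $\bx$ and in $\by$, and symmetric in $\bl$ and in $\bmu$. A family may also depend on numbers $\alpha_l$, $\beta_a$, which are permuted and partitioned together with $x_l$, $\lambda_a$. Let
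\begin{equation}\label{gamma}
\gamma(\bx_\so,\bl_\so|\bx_\st,\bl_\st)=
\prod_{\substack{x\in\bx_\so\\ \lambda\in\bl_\st}}\bigl(u(x)-\lambda+\eta\bigr)
\prod_{\substack{x\in\bx_\st\\ \lambda\in\bl_\so}}\bigl(u(x)-\lambda-\eta\bigr)
\prod_{\substack{\lambda\in\bl_\so\\ \lambda'\in\bl_\st}}\frac{\lambda-\lambda'-2\eta}{\lambda-\lambda'}.
\end{equation}
Changing the sign of $\eta$ in $\gamma$ is the same as exchanging I and II. Put
\[
\Gamma({\rm I},{\rm II})=\gamma(\bx_\so,\bl_\so|\bx_\st,\bl_\st)\,\gamma(\by_\st,\bmu_\st|\by_\so,\bmu_\so)
\]
and
\begin{equation}\label{star}
(F*G)_{N,M}=\sum\pm\,\Gamma({\rm I},{\rm II})\,F(\bx_\so,\bl_\so|\by_\so,\bmu_\so)\,G(\bx_\st,\bl_\st|\by_\st,\bmu_\st).
\end{equation}
The sum runs over partitions of the four sets with $\#\bx_\so=\#\by_\so$ and $\#\bl_\so=\#\bmu_\so$. The sign is the product of the parities of the rearrangements $(\bx_\so,\bx_\st)$ and $(\by_\so,\by_\st)$.

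Since $\gamma$ is a product over pairs, $*$ is associative. Its unit $\mathbf 1$ has $\mathbf 1_{0,0}=1$ and no other nonzero components. We write $\theta F$ for the family whose components are multiplied by $\prod x/\prod y$, and $\alpha\beta F$ when they are multiplied by $\prod\alpha_l\prod\beta_a$. Here the products run over the arguments of the component. Clearly $\theta(F*G)=\theta F*\theta G$.

Let $E$ be the family whose nonzero components are
\begin{equation}\label{E}
E_{0,0}=E_{1,0}=E_{1,1}=1,\qquad E_{2,1}=(v_1-v_2)(w_1-w_2).
\end{equation}

\begin{lemma}\label{L-sites}
We have $S=\theta E*\theta^2E*\dots*\theta^LE$.
\end{lemma}

\begin{proof}
A term of \eqref{psi} assigns $x_{\sigma(i)}$ to the site $\ell_i$ and $\lambda_{\pi(a)}$ to the site $\ell_{i_a}$. The factors that involve two different sites form \eqref{gamma}, with the left site as I. A singly occupied site $\ell$ contributes $x^\ell$. After antisymmetrization, a doubly occupied site contributes $(xx')^\ell(u(x)-u(x'))$. The same holds for $\psi^*$ with $x^\ell\to y^{-\ell}$ and $\eta\to-\eta$. It remains to sum $\psi^*\psi$ over the four states of each site.
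\end{proof}

The Lieb--Wu equations will be used only through the next statement.

\begin{lemma}\label{L-swap}
If $(\by,\bmu)$ is on-shell, then for any families $F$ and $G$
\begin{equation}\label{swap}
(F*\theta^LG)_{N,M}=(\alpha\beta G*F)_{N,M},
\end{equation}
where the numbers $\alpha_l,\beta_a$ are computed from the full sets by \eqref{weights}.
\end{lemma}

\begin{proof}
By \eqref{gamma},
\[
\frac{\gamma(\bx_\so,\bl_\so|\bx_\st,\bl_\st)}{\gamma(\bx_\st,\bl_\st|\bx_\so,\bl_\so)}
=\prod_{x_l\in\bx_\st}\frac{P^-(v_l)}{P^+(v_l)}\prod_{\lambda_a\in\bl_\st}
\left(-\frac{X(\lambda_a-\eta)P(\lambda_a+2\eta)}{X(\lambda_a+\eta)P(\lambda_a-2\eta)}\right),
\]
because the pairs lying inside II cancel on the right. The same identity for $(\by,\bmu)$, together with \eqref{BE}, gives $\theta_\st^L\,\Gamma({\rm I},{\rm II})=\Gamma({\rm II},{\rm I})\prod_{\st}\alpha_l\prod_{\st}\beta_a$. Exchanging I and II multiplies the two parities in \eqref{star} by the same sign.
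\end{proof}

\section{Main results\label{S-R}}

\subsection{Scalar product of on-shell and off-shell Bethe vectors}

For the moment let all the parameters, including $\alpha_l$ and $\beta_a$, be independent. Set
\begin{equation}\label{W}
W_l=P^-(v_l)Q^+(v_l)-\alpha_lP^+(v_l)Q^-(v_l),\qquad R(z)=\prod_{l=1}^N\frac{z-y_l}{z-x_l}.
\end{equation}
Define a vector $f(u)$ with $2M$ components,
\begin{equation}\label{f}
f_{2a-1}(u)=\frac1{(u-\mu_a)^2-\eta^2},\qquad
f_{2a}(u)=\frac1{(u-\lambda_a)^2-\eta^2}\left(\frac{P^+(u)}{Q^+(u)}-\beta_a\frac{P^-(u)}{Q^-(u)}\right).
\end{equation}
Let $\bar\zeta=\{\bmu+\eta,\bl-\eta\}$. Let $\Sigma$ consist of the points $x_l$ and of all points $p$ with $u(p)\in\bar\zeta$. Put
\begin{equation}\label{nu}
\nu_{x_l}=\frac{P^-(v_l)Q^+(v_l)}{W_l},\qquad \nu_p=1\quad\text{if } u(p)\in\bar\zeta .
\end{equation}
Writing $(g\wedge h)_{jk}=g_jh_k-g_kh_j$, we introduce the antisymmetric $2M\times2M$ matrix
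\begin{equation}\label{Omega}
\begin{gathered}
\Omega=\frac12\sum_{p,q\in\Sigma}\nu_p\nu_q\Res_{z=p}\Res_{z'=q}\omega(z,z'),\\
\omega(z,z')=R(z)R(z')\Bigl(\frac1z-\frac1{z'}\Bigr)^2\,\frac{f(u(z))\wedge f(u(z'))}{u(z)-u(z')}.
\end{gathered}
\end{equation}
There is no pole at $u(z)=u(z')$, so the order of the residues does not matter. Finally, let
\begin{equation}\label{Phi}
\Phi_{N,M}=(-2\eta\theta)^M\det_N\Bigl(\frac{x_l}{y_j-x_l}\Bigr)\prod_{l=1}^NW_l\;
\prod_{a<b}\frac{(\mu_a-\mu_b)^2-4\eta^2}{(\mu_a-\mu_b)(\lambda_a-\lambda_b)}\;\Pf\Omega .
\end{equation}
The determinant is of Cauchy type and therefore factorizes. Empty determinants and Pfaffians equal $1$.

\begin{prop}\label{P-main}
Let $(\by,\bmu)$ be on-shell. Then, identically in $\bx$ and $\bl$,
\begin{equation}\label{main}
\mathbb C(\by,\bmu)\,\mathbb B(\bx,\bl)=\Phi_{N,M},
\end{equation}
where the weights are given by \eqref{weights}.
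\end{prop}

The proof occupies section~\ref{S-P}. The left side of \eqref{main} is a polynomial in $x_l^{\pm1}$ and $\lambda_a$. Hence the apparent singularities on the right, such as $x_l=y_j$ or $\lambda_a=\mu_b$, are removable, and at such points the formula is understood as a limit.

For parameters in general position all poles in \eqref{Omega} are simple, and the residues are immediate. For $p\in\Sigma$ and $\zeta\in\bar\zeta$ define vectors $r_p$, $f^{[-1]}(\zeta)$, $f^{[0]}(\zeta)$ by
\[
r_p=\nu_p\Res_{z=p}\frac{R(z)f(u(z))}{z},\qquad f(u)=\frac{f^{[-1]}(\zeta)}{u-\zeta}+f^{[0]}(\zeta)+O(u-\zeta).
\]
Then
\begin{equation}\label{Oexp}
\Omega=\sum_{\substack{\{p,q\}\subset\Sigma\\ pq\ne-1}}\frac{p-q}{1+pq}\;r_p\wedge r_q
-\frac1\theta\sum_{\zeta\in\bar\zeta}\frac{Y(\zeta)}{X(\zeta)}\;f^{[-1]}(\zeta)\wedge f^{[0]}(\zeta),
\end{equation}
where the first sum is over unordered pairs. Indeed, the terms with $p=q$ vanish, and those with $u(p)\ne u(q)$ give the first sum. If $q=-1/p$ and $u(p)=\zeta$, then the coefficient of $(u-\zeta)^{-1}(\tilde u-\zeta)^{-1}$ in $f(u)\wedge f(\tilde u)/(u-\tilde u)$ is $-f^{[-1]}\wedge f^{[0]}$. Moreover,
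\begin{equation}\label{fibre}
\Bigl(\frac1p-\frac1q\Bigr)^2=u'(p)u'(q),\qquad R(p)R(q)=\frac{Y(\zeta)}{\theta X(\zeta)},
\end{equation}
which gives the second sum. Thus each entry of $\Omega$ is a sum of $O((N+M)^2)$ explicit terms. The length of the chain appears only through $x_l^L$.

\subsection{Scalar product of two off-shell Bethe vectors}

Define the highest coefficients
\begin{equation}\label{Z}
Z_{N,M}=\Phi_{N,M}\big|_{\alpha_l=\beta_a=0},\qquad \bar Z_{N,M}=(-1)^NZ_{N,M}\big|_{\eta\to-\eta}.
\end{equation}
Each of them is a single Pfaffian. The following sum formula is the counterpart of those in \cite{Kor,Res,HLPRS1}.

\begin{prop}\label{P-sum}
Without any constraint on the Bethe parameters, $S=Z*\theta^L\bar Z$.
\end{prop}

\subsection{Semi-on-shell and twisted on-shell Bethe vectors}

Let $(\by,\bmu)$ be on-shell, and let $\kappa'_\up,\kappa'_\dn$ be a second pair of twists. Following \cite{HLPRS2}, one may impose on $(\bx,\bl)$ only one level of the Lieb--Wu equations with these twists. The first level and the second level give, respectively,
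\begin{equation}\label{tw}
\alpha_l=\frac{\kappa'_\up}{\kappa_\up}\qquad\text{and}\qquad\beta_a=\frac{\kappa'_\dn\kappa_\up}{\kappa'_\up\kappa_\dn}.
\end{equation}
When both hold, \eqref{main} is the overlap of Bethe eigenstates of two Hubbard rings with arbitrary spin-dependent twists.

\section{Matrix elements of the counting operator\label{S-C}}

The joint distribution of charge and spin on the first $\ell$ sites is generated by the operator
\begin{equation}
\mathcal K_\ell(g_\up,g_\dn)=\prod_{i=1}^\ell g_\up^{\hat n_{i,\up}}g_\dn^{\hat n_{i,\dn}}.
\end{equation}

\begin{prop}
Let $(\by,\bmu)$ be on-shell with twists $\kappa_s$, and let $(\bx,\bl)$ be on-shell with twists $g_s\kappa_s$. Then for $0\le\ell\le L$
\begin{equation}
\mathbb C(\by,\bmu)\,\mathcal K_\ell(g_\up,g_\dn)\,\mathbb B(\bx,\bl)=\theta^\ell\,\Phi_{N,M},
\end{equation}
where $\Phi_{N,M}$ is the right side of \eqref{main}. Its weights take the values $\alpha_l=g_\up$, $\beta_a=g_\dn/g_\up$.
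\end{prop}

\begin{proof}
Put $G=\theta E*\dots*\theta^\ell E$ and $F=\theta^{\ell+1}E*\dots*\theta^LE$. By \eqref{tw} and the proof of Lemma~\ref{L-sites}, the matrix element is $(\alpha\beta G*F)_{N,M}$. By \eqref{swap} it equals
\[
(F*\theta^LG)_{N,M}=(\theta^{\ell+1}E*\dots*\theta^{\ell+L}E)_{N,M}=\theta^\ell S_{N,M}.
\]
Now apply Proposition~\ref{P-main}.
\end{proof}

\section{Calculating the scalar product\label{S-P}}

We first show that the Pfaffian \eqref{Phi} equals a sum over partitions with free weights. We then identify that sum with the scalar product. Until the last step no Bethe equations are assumed, and $\alpha_l,\beta_a$ are independent numbers. The sets $\bx,\bl$ are fixed and generic, and families are regarded as functions of $\by,\bmu$.

\subsection{Characteristic properties}

Consider the following properties of a family $F$.

\begin{itemize}
\item[(A)] \emph{Poles.} The function $F_{N,M}\prod_{j,l}(y_j-x_l)\prod_{a,b}(\mu_a-\lambda_b)$ is a polynomial in $y_j^{\pm1}$ and $\mu_a$.

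\item[(B)] \emph{Wheel condition.} $F_{N,M}=0$ when $w_1=\mu_1+\eta=\mu_2-\eta$.

\item[(C)] \emph{Growth.} Let $m,n_+,n_-\in\{0,1\}$ and $n=n_++n_-$. Multiply $m$ of the $\mu_a$ and $n_+$ of the $y_j$ by $t$, and $n_-$ of the other $y_j$ by $1/t$. Call these variables \emph{moving}. Then $F_{N,M}=O(t^d)$ as $t\to\infty$, where
\begin{equation}\label{d}
d=(mN+nM-mn)-m-n_+ .
\end{equation}

\item[(D)] \emph{Residues.}
\begin{equation}\label{res}
\Res_{y_N=x_N}F_{N,M}=x_NW_N\,F_{N-1,M},\qquad
\Res_{\mu_M=\lambda_M}F_{N,M}=\frac{A_+-\beta_MA_-}{2\eta}\,F_{N,M-1},
\end{equation}
where the coinciding pair is omitted from the arguments on the right, and
\[
A_\pm=X(\lambda_M\mp\eta)\,Y(\lambda_M\pm\eta)\,\frac{P_M(\lambda_M\pm2\eta)\,Q_M(\lambda_M\mp2\eta)}{P_M(\lambda_M)\,Q_M(\lambda_M)}.
\]
\end{itemize}

The bracket in \eqref{d} is the number of pairs $(y_j,\mu_a)$ with at least one moving member. Given (A), property (C) is a condition on the monomials of the numerator. The same bound therefore holds along any path on which the moving variables have the stated orders of magnitude.

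The coefficients in \eqref{res} are values of $\Gamma$. Let $\bullet$ denote the coinciding pair and $\circ$ all remaining variables. Then
\begin{equation}\label{resG}
\begin{aligned}
&\Gamma(\circ,\bullet)=P^-(v_N)Q^+(v_N),&&\Gamma(\bullet,\circ)=P^+(v_N)Q^-(v_N)&&\text{for } y_N=x_N,\\
&\Gamma(\circ,\bullet)=A_+,&&\Gamma(\bullet,\circ)=A_-&&\text{for }\mu_M=\lambda_M.
\end{aligned}
\end{equation}

\begin{lemma}\label{L-uniq}
For given weights there is at most one family with $F_{0,0}=1$ satisfying {\rm(A)--(D)}. The same is true for families defined only for $M\le1$.
\end{lemma}

\begin{proof}
Use induction on $N+M$. By (A), (D) and symmetry, the difference of the $(N,M)$ components of two such families is a polynomial in $y_j^{\pm1},\mu_a$. It satisfies (B) and (C), so it vanishes by Lemma~\ref{L-van} with $\rho=0$.
\end{proof}

\subsection{Properties of the Pfaffian}

\begin{lemma}\label{L-Pf}
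The functions $\Phi_{N,M}$ form a family satisfying {\rm(A)--(D)}.
\end{lemma}

\begin{proof}
The matrix $\Omega$ is rational in all parameters, because the two points over each $\zeta$ enter symmetrically. It is a polynomial of degree at most two in each $y_j$. A transposition of two $\mu_a$, or of two pairs $(\lambda_a,\beta_a)$, exchanges two components of $f$. It changes the sign of $\Pf\Omega$ and of the product over $a<b$ in \eqref{Phi}. The Cauchy determinant supplies the antisymmetry in $\bx$ and $\by$. So $\Phi$ is a family.

We will use the fact that $\Pf(C+s\,g\wedge h)$ is affine in $s$ for any antisymmetric matrix $C$. The terms of \eqref{Oexp} containing $\nu_{x_l}$ have the form $r_{x_l}\wedge h$. Hence $\Pf\Omega$ is affine in each $\nu_{x_l}$, the product $\prod_lW_l$ clears the denominators of \eqref{nu}, and $\Phi_{N,M}$ is affine in each $\alpha_l$. It is thus enough to treat generic $\alpha_l$. The remaining ingredients of \eqref{Oexp} are singular only on hyperplanes in $\bmu$ that do not depend on $\alpha_l$. For generic $\alpha_l$ none of these is contained in $\{W_l=0\}$, so $\Phi_{N,M}$ has no pole along $W_l=0$.

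\medskip\noindent\emph{Location of the poles.}
Choose a polynomial $\alpha(z)$ with $\alpha(x_l)=\alpha_l$. With $P^\pm,Q^\pm$ evaluated at $u(z)$, set
\[
W(z)=P^-Q^+-\alpha(z)P^+Q^-,\qquad \nu(z)=\frac{P^-Q^+}{W(z)}=1+\frac{\alpha(z)P^+Q^-}{W(z)}.
\]
Then
\begin{equation}\label{contour}
\Omega=\frac12\oint\frac{dz}{2\pi i}\oint\frac{dz'}{2\pi i}\;\nu(z)\nu(z')\,\omega(z,z'),
\end{equation}
where the contours surround $\Sigma$ but neither $0$ nor the zeros of $W$. A common denominator of $f$ is $P^+P^-Q^+Q^-$. So the integrand is a Laurent polynomial in $z,z'$ divided by $D(z)W(z)D(z')W(z')$, where $D(z)=P^+Q^-\prod_l(z-x_l)$. The zero set of $D$ is exactly $\Sigma$. Consequently $\Omega$ is holomorphic in $\bmu$ as long as $W$ does not vanish on $\Sigma$, even when points of $\Sigma$ merge. The values of $W$ on $\Sigma$ are
\[
W_l,\qquad P(\mu_a)Q(\mu_a+2\eta),\qquad P(\lambda_a-2\eta)Q(\lambda_a).
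\]
The denominators $\mu_a-\mu_b$ in \eqref{Phi} are cancelled by the antisymmetry of $\Pf\Omega$. By symmetry, it remains to examine the hyperplanes $\mu_2=\mu_1+2\eta$ and $\mu_M=\lambda_M$.

For this purpose write
\begin{equation}\label{split}
\begin{aligned}
f_{2a-1}&=-\frac1{2\eta(u-\mu_a+\eta)}+\frac1{2\eta(u-\mu_a-\eta)},\\
f_{2a}&=\frac{P_a^+(u)}{(u-\lambda_a-\eta)Q^+(u)}-\frac{\beta_aP_a^-(u)}{(u-\lambda_a+\eta)Q^-(u)}.
\end{aligned}
\end{equation}
The second terms have their poles in $\bar\zeta$, and the first terms in $\{\bmu-\eta,\bl+\eta\}$. At a generic point of either hyperplane the only coincidences are between these two sets. So the first sum in \eqref{Oexp} and the vectors $f^{[-1]}(\zeta)$ are regular there. A singularity can arise only in $f^{[0]}(\zeta)$, from the value at $\zeta$ of a first term in \eqref{split}.

\medskip\noindent\emph{The hyperplane $\mu_2=\mu_1+2\eta$.}
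Only $f^{[0]}(\mu_1+\eta)$ is singular, and its pole is simple. It enters $\Omega$ through a single term of the form $Y(\mu_1+\eta)\,g\wedge h$. Thus $\Pf\Omega$ has at most a simple pole, with residue divisible by $Y(\mu_1+\eta)$. The prefactor in \eqref{Phi} vanishes on the hyperplane. Therefore $\Phi_{N,M}$ is regular there, and it vanishes if in addition $w_1=\mu_1+\eta$. This proves (B).

\medskip\noindent\emph{The hyperplane $\mu_M=\lambda_M$.}
Write $\lambda=\lambda_M$ and $\epsilon=\mu_M-\lambda_M$. Only $\zeta=\mu_M+\eta$ and $\zeta=\lambda-\eta$ can give singular terms.

At $\zeta=\mu_M+\eta$ we have $f_j^{[-1]}=O(\epsilon)$ for $j\le2M-2$. The only singular component of $f^{[0]}$ is the last one, and
\[
f^{[-1]}_{2M-1}=\frac1{2\eta},\qquad f^{[0]}_{2M}=\frac{P_M(\lambda+2\eta)}{2\eta\epsilon\,Q_M(\lambda+2\eta)}+O(1).
\]
At $\zeta=\lambda-\eta$ only the last component of $f^{[-1]}$ is nonzero. The $f_j^{[0]}$ with $j\le2M-2$ are regular, since $P_a^+(\lambda-\eta)=0$ for $a<M$, and
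\[
f^{[-1]}_{2M}=\frac{\beta_MP_M(\lambda-2\eta)}{2\eta\,Q_M(\lambda-2\eta)}+O(\epsilon),\qquad f^{[0]}_{2M-1}=\frac1{2\eta\epsilon}+O(1).
\]
Hence the only singular entry above the diagonal is $\Omega_{2M-1,2M}$. Its pole is simple, which completes the proof of (A), and its residue is
\begin{equation}\label{resO}
-\frac1{4\eta^2\theta}\left(\frac{Y(\lambda+\eta)P_M(\lambda+2\eta)}{X(\lambda+\eta)Q_M(\lambda+2\eta)}
-\beta_M\frac{Y(\lambda-\eta)P_M(\lambda-2\eta)}{X(\lambda-\eta)Q_M(\lambda-2\eta)}\right).
\end{equation}
At $\epsilon=0$ the pair $(\lambda_M,\mu_M)$ cancels from $\nu_{x_l}$ and from $f_j$ with $j\le2M-2$. The points over $\mu_M+\eta$ and $\lambda-\eta$ then contribute nothing to the block $j,k\le2M-2$. This block is therefore the matrix $\Omega$ of $\Phi_{N,M-1}$. The ratio of the prefactors of $\Phi_{N,M}$ and $\Phi_{N,M-1}$ at $\epsilon=0$ is
\[
-2\eta\theta\,X(\lambda+\eta)X(\lambda-\eta)\,\frac{Q_M(\lambda+2\eta)Q_M(\lambda-2\eta)}{P_M(\lambda)Q_M(\lambda)}.
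\]
Its product with \eqref{resO} is $(A_+-\beta_MA_-)/2\eta$, as required in \eqref{res}.

\medskip\noindent\emph{The pole at $y_N=x_N$.}
It comes from the Cauchy determinant, whose residue is $x_N$ times the determinant of order $N-1$. At $y_N=x_N$ this pair cancels from $R$ and $\theta$, so the point $x_N$ drops out of \eqref{Omega}. The factor $W_N$ remains. This proves (D).

\medskip\noindent\emph{Growth.}
The product of $\theta^M$ and the Cauchy determinant is $O(t^{M(n_--n_+)-n_+})$. If $m=0$, then $\Pf\Omega=O(t^{2Mn_+})$, and the total exponent is $nM-n_+=d$.

Now let $\mu_1$ move. The numbers $\nu_{x_l}$ stay bounded. Rescale
\[
f_1\to t^2f_1,\qquad f_{2a}\to tf_{2a}\quad(1\le a\le M),\qquad R\to t^{-n_+}R.
\]
This multiplies $\Pf\Omega$ by $t^{M+2-2Mn_+}$. After the rescaling, all contributions to $\Omega$ that do not involve the two points $p_\pm$ over $\mu_1+\eta$ are bounded. These points are of order $t^{\pm1}$, and the rescaled $R(p_\pm)$ is $O(t^{-n_\pm})$.

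On the circle $|u-\mu_1-\eta|=|\eta|$ the rescaled $f_1$ is $O(t^2)$, and by \eqref{split} the other components are $O(1)$. The same bounds hold for $f^{[-1]}$ and $f^{[0]}$ at $\mu_1+\eta$. Since
\[
r_{p_\pm}=\frac{R(p_\pm)}{p_\pm+p_\pm^{-1}}\,f^{[-1]}(\mu_1+\eta),
\]
the first component of $r_{p_\pm}$ is $O(t^{1-n_\pm})$ and the others are bounded. The coefficients $(p_\pm-q)/(1+p_\pm q)$ are bounded for fixed $q$. By \eqref{fibre}, the term with $\zeta=\mu_1+\eta$ carries the factor $R(p_+)R(p_-)=O(t^{-n})$.

As $1-n_\pm\le2-n$, the first row and column of the rescaled matrix are $O(t^{2-n})$, and all its other entries are bounded. Undoing the rescaling gives $\Pf\Omega=O(t^{2Mn_+-M-n})$. The product $\prod_lW_l$ and the product over $a<b$ together are $O(t^{N+M-1})$. The total exponent is $N-1+n(M-1)-n_+=d$. This proves (C).
\end{proof}

\subsection{Summation over the partitions}

\begin{lemma}\label{L-prod}
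Each of the properties {\rm(A), (B), (C)} passes from $F$ and $G$ to $F*G$, for families satisfying {\rm(A)}.
\end{lemma}

\begin{proof}
The only new poles in \eqref{star} are simple poles at $\mu_a=\mu_b$. They cancel because the sum is symmetric in $\bmu$. This gives (A).

Let $w_1=\mu_1+\eta=\mu_2-\eta$. If $y_1,\mu_1,\mu_2$ lie in the same part, the term vanishes by (B) for $F$ or $G$. Otherwise some arrow of the cycle $y_1\to\mu_1\to\mu_2\to y_1$ leads from I to II. For the three arrows, $\Gamma$ contains respectively the factors $w_1-\mu_1-\eta$, $\mu_2-\mu_1-2\eta$, $w_1-\mu_2+\eta$, and each of them is zero. This gives (B).

Finally, $\Gamma$ contributes at most one power of $t$ for each pair $(y_j,\mu_a)$ that has a moving member and is split by the partition. Its other factors are bounded. The pairs that are not split, and the terms $-m-n_+$ of \eqref{d}, are accounted for by $F$ and $G$. This gives (C).
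\end{proof}

By Lemma~\ref{L-Pf}, the family $Z$ satisfies (A)--(C). So does $\bar Z$, because these properties are invariant under $\eta\to-\eta$. In the notation of \eqref{resG}, the residues are
\begin{equation}\label{resZ}
\Res Z=c\,\Gamma(\circ,\bullet)\,Z(\circ),\qquad \Res\bar Z=-c\,\Gamma(\bullet,\circ)\,\bar Z(\circ),
\end{equation}
where $c=x_N$ at $y_N=x_N$, and $c=1/(2\eta)$ at $\mu_M=\lambda_M$.

\begin{lemma}\label{L-sum}
For arbitrary weights,
\begin{equation}\label{summation}
\alpha\beta\bar Z*Z=\Phi .
\end{equation}
Moreover, $\bar Z*Z=\mathbf 1$.
\end{lemma}

\begin{proof}
The left side of \eqref{summation} satisfies (A)--(C) by Lemma~\ref{L-prod}. A term of it contributes to a residue only if both members of the pair $\bullet$ lie in the same part. Removing them does not change the sign in \eqref{star}.

Suppose that $\bullet$ lies in II. The factor in \eqref{resZ} accounts for the other variables of II, and the factor $\Gamma({\rm I},\bullet)$ of $\Gamma({\rm I},{\rm II})$ for those of I. Together they give $c\,\Gamma(\circ,\bullet)$, independently of the partition of the remaining variables. If $\bullet$ lies in I, we get in the same way $-c\,\Gamma(\bullet,\circ)$ times the weight $\alpha_N$ or $\beta_M$. By \eqref{resG} this is (D). Now \eqref{summation} follows from Lemmas~\ref{L-uniq} and~\ref{L-Pf}.

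When all weights equal $1$, the family $\mathbf 1$ also satisfies (A)--(D). Indeed, the only relations to check are \eqref{res} for $(N,M)=(1,0)$ and $(0,1)$. Their coefficients are proportional to $1-\alpha_1$ and $1-\beta_1$. Lemma~\ref{L-uniq} gives $\bar Z*Z=\mathbf 1$.
\end{proof}

\subsection{The chain of one site}

\begin{lemma}\label{L-one}
We have $Z*\theta\bar Z=\theta E$.
\end{lemma}

\begin{proof}
Put $F=Z*\theta\bar Z$ and $K_{lj}=x_l/(y_j-x_l)$. Note that
\begin{equation}\label{K}
K_{lj}\Bigl(1-\frac{x_l}{y_j}\Bigr)=\frac{x_l}{y_j},\qquad K_{lj}(w_j-v_l)=x_l+\frac1{y_j}.
\end{equation}

\noindent\emph{The case $M=0$.}
Here $Z_{N,0}=\det K$ and $\bar Z_{N,0}=\det(-K)$. The sum \eqref{star} is the Laplace expansion of the determinant of a sum of two matrices. By \eqref{K}, $F_{N,0}=\det(x_l/y_j)=\theta E_{N,0}$.

\medskip\noindent\emph{The case $M=1$.}
Put $a_l^\pm=v_l-\lambda\pm\eta$ and $b_j^\pm=w_j-\mu\pm\eta$. Then
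\begin{equation}\label{ab}
a_l^-b_j^++2\eta(w_j-v_l)=a_l^+b_j^-+2\eta(\mu-\lambda).
\end{equation}
We claim that
\begin{equation}\label{Z1}
Z_{N,1}=\frac{\det_N\bigl[K_{lj}\bigl(a_l^-b_j^++2\eta(w_j-v_l)\bigr)\bigr]}{2\eta(\mu-\lambda)}.
\end{equation}
The right side has property (A), and (B) is vacuous. It satisfies (C) because \eqref{ab} has degree one in $(w_j,\mu)$. The left and right sides of \eqref{ab} give the two residues \eqref{res} with zero weights. So \eqref{Z1} follows from Lemma~\ref{L-uniq}.

Apply the Laplace expansion separately to the terms of $F_{N,1}$ with $\lambda,\mu$ in I and with $\lambda,\mu$ in II. Using \eqref{K}, we find
\[
F_{N,1}=\theta\,\frac{\det B'-\det B}{2\eta(\mu-\lambda)},\qquad
B'_{lj}=a_l^-b_j^++2\eta\Bigl(y_j+\frac1{x_l}\Bigr),\quad
B_{lj}=a_l^+b_j^-+2\eta\Bigl(x_l+\frac1{y_j}\Bigr).
\]
By \eqref{ab}, all entries of $B'-B$ equal $2\eta(\mu-\lambda)$. Also, $B_{lj}-v_lw_j$ is the sum of a function of $l$ and a function of $j$. Therefore
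\[
F_{N,1}=-\theta\det_{N+1}\begin{pmatrix}B_{lj}&1\\1&0\end{pmatrix}
=-\theta\det_{N+1}\begin{pmatrix}v_lw_j&1\\1&0\end{pmatrix},
\]
where the borders consist of ones. For $N=0,1,2$ this equals $0$, $\theta$, $\theta(v_1-v_2)(w_1-w_2)$. For $N\ge3$ it vanishes, as the last matrix has rank at most three. This agrees with \eqref{E}.

\medskip\noindent\emph{The case $M\ge2$.}
By Lemma~\ref{L-prod}, $F$ satisfies (A) and (B). Its residues vanish. To see this, fix a partition (I, II) of the variables other than the coinciding pair $\bullet$. This pair cancels from $\theta$. By \eqref{resZ}, putting it in the first or in the second part gives the opposite factors $\pm c\,\Gamma({\rm I},\bullet)\Gamma(\bullet,{\rm II})$. Thus $F_{N,M}$ is a polynomial in $y_j^{\pm1},\mu_a$.

Compared with the estimate in Lemma~\ref{L-prod}, each term has the extra factor $\theta_\st$. Hence $F_{N,M}=O(t^{d+n_-})$. Now take the path $y_1=t$, $y_2=-1/t$, $\mu_1=u(t)-\eta$. On it $\theta_\st$ is unbounded only when $y_1$ lies in I and $y_2$ in II. In that case $\mu_1$ is separated from one of $y_1,y_2$. The corresponding factor of $\Gamma$, which was counted as $O(t)$, equals $0$ or $2\eta$. So $F_{N,M}=O(t^d)$ on this path. Lemma~\ref{L-van} with $\rho=1$ gives $F_{N,M}=0$.
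\end{proof}

\subsection{Final summation}

By Lemma~\ref{L-one}, $\theta^\ell E=\theta^{\ell-1}Z*\theta^\ell\bar Z$. Insert this into Lemma~\ref{L-sites} and use $\bar Z*Z=\mathbf 1$:
\[
S=Z*\theta(\bar Z*Z)*\dots*\theta^{L-1}(\bar Z*Z)*\theta^L\bar Z=Z*\theta^L\bar Z .
\]
This proves Proposition~\ref{P-sum}.

Now let $(\by,\bmu)$ be on-shell and $(\bx,\bl)$ generic. By (A), all terms of the sums over partitions are regular at this point. By \eqref{contour}, so is $\Omega$, and its value is given by \eqref{Omega}. Lemmas~\ref{L-swap} and~\ref{L-sum} yield
\[
S_{N,M}=(Z*\theta^L\bar Z)_{N,M}=(\alpha\beta\bar Z*Z)_{N,M}=\Phi_{N,M}.
\]
This proves Proposition~\ref{P-main}.

\section*{Conclusion}

We have expressed the scalar product of an on-shell and an off-shell Bethe vector of the Hubbard chain through a single Pfaffian. The same function gives the highest coefficient of the sum formula, the overlaps for different twists, and the matrix elements of the counting operator.

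The structure found in \cite{HLPRS2} for $\mathfrak{gl}(2|1)$ persists. The charge parameters produce a Cauchy determinant, and the factors $W_l$ play the role of the diagonal block of that paper. The two levels of the Bethe equations enter only through two sets of weights. Since \eqref{summation} holds for arbitrary weights, the second vector need not be even semi-on-shell.

All our results concern finite chains and individual matrix elements. To obtain correlation functions at finite coupling one still has to sum over intermediate states and to control the Pfaffian in the thermodynamic limit. These questions are not addressed here.

\appendix

\section{A vanishing lemma\label{A-V}}

The argument below adapts the specialization method (Gordon filtration) of \cite{FHHSY,FJM} to the double cover $y\mapsto u(y)$.

\begin{lemma}\label{L-van}
Let $F$ be a polynomial in $y_1^{\pm1},\dots,y_N^{\pm1}$ and $\mu_1,\dots,\mu_M$, antisymmetric in $\by$, symmetric in $\bmu$, and satisfying {\rm(B)}. Let $\rho\in\{0,1\}$. In the notation of {\rm(C)}, assume that
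\begin{itemize}
\item[\rm(i)] $F=O(t^{d+\rho n_-})$ whenever $n\le1$;
\item[\rm(ii)] $F=O(t^d)$, with $m=1$ and $n=2$, on the path $y_1=t$, $y_2=-1/t$, $\mu_1=u(t)-\eta$.
\end{itemize}
If $\rho=0$ and $(N,M)\ne(0,0)$, or if $\rho=1$ and $M\ge2$, then $F=0$.
\end{lemma}

\begin{proof}
We split the variables into clusters. A cluster of type $[n,m]$ contains $n$ of the $y_j$ and $m$ of the $\mu_a$. Its members are expressed through one parameter $\xi$, and it has a position $h$:
\[
\begin{array}{lll}
{[0,1]}:&\mu=\xi-\eta,&h=\xi;\\
{[1,0]}:&y=\xi,&h=u(\xi);\\
{[1,1]}:&y=\xi,\quad\mu=u(\xi)-\eta,&h=u(\xi);\\
{[2,1]}:&y=\xi,\quad y'=-1/\xi,\quad\mu=u(\xi)-\eta,\qquad&h=u(\xi).
\end{array}
\]
Each splitting defines a restriction $G$ of $F$. It is a Laurent polynomial in the cluster parameters, and a polynomial in those of type $[0,1]$.

Suppose that $F\ne0$. The splitting into single variables has $G\neq0$. Among the splittings with $G\ne0$, take those with the fewest clusters $[1,0]$, and among these take one with the fewest clusters $[2,1]$. For two clusters with positions $h$ and $h'$, the function $G$ is divisible by the following factor:
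\[
\begin{array}{ll|l}
h&h'&\text{factor}\\\hline
{[1,0]}&[0,1],\ [1,1]\text{ or }[2,1]&h-h'\\
{[0,1]}&[1,1]&h-h'-2\eta\\
{[0,1]}&[2,1]&(h-h'-2\eta)(h-h')\\
{[1,1]}&[1,1]&(h-h')^2-4\eta^2\\
{[1,1]}&[2,1]&\bigl((h-h')^2-4\eta^2\bigr)(h-h')\\
{[2,1]}&[2,1]&\bigl((h-h')^2-4\eta^2\bigr)(h-h')^2
\end{array}
\]
The zeros at $h-h'=\pm2\eta$ follow from (B). The zeros at $h=h'$ arise as follows.
\begin{itemize}
\item $F$ is divisible by $\prod_{j<k}(y_j-y_k)$. For a cluster $[2,1]$ and another cluster containing $n$ of the $y_j$, this gives $(h-h')^n$.
\item For $[1,0]$ and $[0,1]$, the condition $h=h'$ merges them into a cluster $[1,1]$. The restriction vanishes by minimality.
\item For $[1,0]$ and $[1,1]$, the condition $h=h'$ means $\xi=\xi'$ or $\xi=-1/\xi'$. In the first case $G$ vanishes by antisymmetry. In the second the clusters merge into a cluster $[2,1]$, and $G$ vanishes by minimality.
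\item For $[0,1]$ and $[2,1]$ at $h=h'$, the four variables can be regrouped into two clusters $[1,1]$. This keeps the number of clusters $[1,0]$ and lowers that of clusters $[2,1]$, so $G$ vanishes by minimality.
\end{itemize}
The Laurent polynomials $h-h'$ and $h-h'\pm2\eta$ are square-free, and those for different shifts or different pairs of clusters are coprime. Hence $G=\Pi\,G_0$, where $\Pi$ is the product of all the listed factors and $G_0\ne0$ lies in the same ring as $G$.

For clusters $[n,m]$ and $[n',m']$, the listed factor has degree $nm'+n'm$ in $h-h'$. For the pairs of types not listed this number is zero. So $\Pi$ has degree $m(N-n)+n(M-m)$ in the position of a cluster $[n,m]$. Let one cluster move and compare this degree with \eqref{d}. Assumptions (i) and (ii) give the following bounds on $G_0$:
\[
\begin{array}{l|ll}
&\xi\to\infty&\xi\to0\\\hline
{[0,1]}&O(\xi^{-1})&\\
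{[1,0]},\ [1,1]&O(\xi^{-1})&O(\xi^{-\rho})\\
{[2,1]}&O(1)&
\end{array}
\]
A nonzero polynomial cannot decay at infinity, so there are no clusters $[0,1]$. In the parameter of a cluster $[2,1]$, the function $G_0$ is odd under $\xi\to-1/\xi$, by antisymmetry. It is then bounded at $0$ as well as at $\infty$, hence constant, hence zero. So there are no clusters $[2,1]$ either.

If $\rho=0$, the bounds exclude the two remaining types as well, and $N=M=0$. If $\rho=1$, they show that $G_0$ is a nonzero multiple of $\prod\xi^{-1}$, and $M$ is the number of clusters $[1,1]$. If there were two such clusters, $G$ would vanish at $\xi=\xi'$ by antisymmetry, whereas $\Pi\,G_0$ does not. Hence $M\le1$. Both conclusions contradict the hypotheses.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HLPRS2} A.~Hutsalyuk, A.~Liashyk, S.~Z.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \emph{Scalar products of Bethe vectors in models with $\mathfrak{gl}(2|1)$ symmetry 2. Determinant representation}, arXiv:1606.03573.

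\bibitem{LW} E.~H.~Lieb, F.~Y.~Wu, \emph{Absence of Mott transition in an exact solution of the short-range, one-band model in one dimension}, Phys. Rev. Lett. {\bf 20} (1968) 1445.

\bibitem{book} F.~H.~L.~Essler, H.~Frahm, F.~G\"ohmann, A.~Kl\"umper, V.~E.~Korepin, \emph{The One-Dimensional Hubbard Model}, Cambridge University Press, 2005.

\bibitem{Kor} V.~E.~Korepin, \emph{Calculation of norms of Bethe wave functions}, Commun. Math. Phys. {\bf 86} (1982) 391.

\bibitem{Sla} N.~A.~Slavnov, \emph{Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz}, Theor. Math. Phys. {\bf 79} (1989) 502.

\bibitem{KMT} N.~Kitanine, J.~M.~Maillet, V.~Terras, \emph{Correlation functions of the XXZ Heisenberg spin-1/2 chain in a magnetic field}, arXiv:math-ph/9907019.

\bibitem{Res} N.~Yu.~Reshetikhin, \emph{Calculation of the norm of Bethe vectors in models with $SU(3)$-symmetry}, J. Math. Sci. {\bf 46} (1989) 1694.

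\bibitem{HLPRS1} A.~Hutsalyuk, A.~Liashyk, S.~Z.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \emph{Scalar products of Bethe vectors in models with $\mathfrak{gl}(2|1)$ symmetry 1. Super-analog of Reshetikhin formula}, arXiv:1605.09189.

\bibitem{HLPRS3} A.~Hutsalyuk, A.~Liashyk, S.~Z.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \emph{Scalar products of Bethe vectors in the models with $\mathfrak{gl}(m|n)$ symmetry}, Nucl. Phys. B {\bf 923} (2017) 277.

\bibitem{BPRS} S.~Belliard, S.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \emph{The algebraic Bethe ansatz for scalar products in $SU(3)$-invariant integrable models}, arXiv:1207.0956.

\bibitem{Woy} F.~Woynarovich, \emph{Excitations with complex wavenumbers in a Hubbard chain I}, J. Phys. C {\bf 15} (1982) 85.

\bibitem{GK} F.~G\"ohmann, V.~E.~Korepin, \emph{The Hubbard chain: Lieb--Wu equations and norm of the eigenfunctions}, Phys. Lett. A {\bf 263} (1999) 293, arXiv:cond-mat/9908114.

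\bibitem{IPA} A.~G.~Izergin, A.~G.~Pronko, N.~I.~Abarenkova, \emph{Temperature correlators in the one-dimensional Hubbard model in the strong coupling limit}, Phys. Lett. A {\bf 245} (1998) 537.

\bibitem{MPZD} C.~P.~Moca, O.~I.~P\^a\c tu, G.~Zar\'and, B.~D\'ora, \emph{Spin-charge subordination in the infinite-$U$ $SU(N)$ Hubbard chain}, arXiv:2609.04814.

\bibitem{IFS} T.~Ishiyama, K.~Fujimoto, T.~Sasamoto, \emph{Integral formula for the propagator of the one-dimensional Hubbard model}, arXiv:2602.21541.

\bibitem{FHHSY} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi, S.~Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. {\bf 50} (2009) 095215.

\bibitem{Tsy} A.~Tsymbaliuk, \emph{Shuffle algebra realizations of type $A$ super Yangians and quantum affine superalgebras for all Cartan data}, arXiv:1909.13732.

\bibitem{FJM} B.~Feigin, M.~Jimbo, E.~Mukhin, \emph{Commutative subalgebra of a shuffle algebra associated with quantum toroidal $\mathfrak{gl}_{m|n}$}, arXiv:2306.05223.

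\bibitem{BCKLVZ} B.~Basso, F.~Coronado, S.~Komatsu, H.~T.~Lam, P.~Vieira, D.-l.~Zhong, \emph{Asymptotic four point functions}, arXiv:1701.04462.

\bibitem{SS} B.~S.~Shastry, B.~Sutherland, \emph{Twisted boundary conditions and effective mass in Heisenberg--Ising and Hubbard rings}, Phys. Rev. Lett. {\bf 65} (1990) 243.

\end{thebibliography}

\end{document}
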